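\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\pa{\partial}
\def\qed{\hfill$\Box$\medskip}
\def\proof{\noindent{\bf Proof.} }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\title{Wave fronts and the holonomy groups of globally hyperbolic vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the special holonomy groups of globally hyperbolic Ricci-flat Lorentzian manifolds with complete wave fronts, in every dimension. They are the groups $G\ltimes\R^n\subset SO(1,n+1)$, $n\ge2$, where $G$ is trivial or a product of groups $SO(k)$ with $k\ge4$, $SU(k)$, $Sp(k)$, $G_2$ and $Spin(7)$. In particular, a parallel null line on such a manifold is locally spanned by a parallel vector field. If $G$ has no fixed vector, the group is realized by a geodesically complete spacetime with complete Cauchy hypersurfaces. The obstruction comes from a Li--Yau inequality for a heat flow of Cauchy hypersurfaces along the wave fronts.
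\end{abstract}

\tableofcontents

\section{Introduction}

A Lorentzian manifold has \emph{special holonomy} if its restricted holonomy group preserves a null line but no proper non-degenerate subspace. The possible groups were determined by B\'erard-Bergery and Ikemakhen \cite{BI}, Leistner \cite{L} and Galaev \cite{G1}. This classification is local. Baum and M\"uller \cite{BM} asked for global models that are suitable for field theory, namely globally hyperbolic manifolds which satisfy a completeness condition. From Codazzi spinors they built such models for the groups $G\ltimes\R^n$ with $G$ a product of groups $SU(k)$, $Sp(k)$, $G_2$, $Spin(7)$. Their spacetimes are Ricci-flat and have complete Cauchy hypersurfaces, but they are timelike geodesically incomplete. Bazaikin \cite{Ba} realized most of the other groups by globally hyperbolic metrics, with no field equation imposed.

Under the vacuum Einstein equation the local list is still long. By Galaev \cite{G2} it contains groups with a boost, whose orthogonal part may involve $U(k)$, $Sp(k)Sp(1)$ or the isotropy group of any irreducible symmetric space. The oldest metrics with a boost in their special holonomy group are those of Kerr and Goldberg \cite{KG}. It is natural to ask which of these groups survive globally.

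The obstructions known to us concern flat wave fronts and assume a parallel null vector field. Penrose \cite{P} showed that plane waves are not globally hyperbolic. After work of Flores and S\'anchez \cite{FS} and of Costa e Silva, Flores and Herrera \cite{CFH}, Cairo \cite{C} proved that a distinguishing Ricci-flat pp-wave on $\R^4$ is a plane wave. In higher dimensions the fronts are arbitrary Ricci-flat manifolds which vary from one front to the next, and explicit formulas for harmonic functions are not available.

In this paper we answer the question for spacetimes with \emph{complete wave fronts}. This means that the geodesics orthogonal to the parallel null line are complete, so every geodesically complete spacetime qualifies. Call $G\subset SO(n)$, $n\ge2$, \emph{admissible} if
\[
\R^n=\R^{n_0}\oplus\R^{n_1}\oplus\dots\oplus\R^{n_r},\qquad G=G_1\times\dots\times G_r,\qquad n_0,r\ge0,
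\]
where $G$ is trivial on $\R^{n_0}$ and each $G_i\subset SO(n_i)$ is one of
\[
SO(k)\ (k\ge4),\quad SU(k)\ (k\ge2),\quad Sp(k)\ (k\ge2),\quad G_2,\quad Spin(7)
\]
in its standard representation. Our main result is Corollary \ref{cor-class}:
\begin{quote}
\emph{The special holonomy groups of globally hyperbolic Ricci-flat manifolds with complete wave fronts are exactly the groups $G\ltimes\R^n$ with $G$ admissible. Those with $n_0=0$ occur on geodesically complete manifolds.}
\end{quote}
No assumption is made on the growth of the metric or on the topology of the foliation by fronts. Neither global hypothesis can be dropped. The metrics with a boost in \cite{G2} are polynomial and have complete fronts, and their restrictions to small globally hyperbolic sets have the same holonomy. One question remains open here. The trivial group $G$ does not occur on a geodesically complete manifold of our class, but we do not decide whether a nontrivial $G$ with $n_0>0$ can. This case first arises in dimension seven.

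In section \ref{sec-setup} we describe Cauchy hypersurfaces as graphs and show that the curvature of the null line is a harmonic $1$-form on each front, controlled by the null second fundamental form of any graph. In \S3.1 we deform a Cauchy hypersurface by a heat equation along the fronts and prove a Li--Yau inequality for it. Global hyperbolicity provides the obstacles which localize this flow. In \S3.2 we deduce that the harmonic form vanishes (Theorem \ref{th-structure}), and in \S3.3 we draw the consequences for the holonomy group (Theorem \ref{th-hol}). Section \ref{sec-ex} contains the examples.

Away from the obstacles, our flow is the mean curvature flow in null hypersurfaces of Roesch and Scheuer \cite{RS}, run in all fronts at once. That it keeps a hypersurface spacelike is a Lorentzian counterpart of the fact that heat flow preserves subsolutions of the Hamilton--Jacobi equation when $\Ric\ge0$ \cite{K,BGL}. The link between causality and that equation is developed in \cite{Mi}, and the way we integrate our inequality is due to Li and Yau \cite{LY}. Waves obtained by varying the parameters of a Ricci-flat metric appear in \cite{F,HSZ}, and for closed fronts in \cite{AKM,AGK}. The point of section \ref{sec-ex} is to make such waves complete and globally hyperbolic at the same time.

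\section{Spacetimes with a parallel null line}\label{sec-setup}

\subsection{Definition and field equations}

Let $(M,g)$ be a smooth connected Lorentzian manifold of dimension $n+2$, $n\ge2$, with Levi-Civita connection $\bar\nabla$ and a parallel null line bundle $L\subset TM$. The \emph{screen bundle} is $\cS=L^\perp/L$, with its induced connection.

\medskip\noindent{\bf Definition:} The \emph{wave fronts} are the leaves of $L^\perp$. They are \emph{complete} if every geodesic tangent to $L^\perp$ is defined on all of $\R$.

\medskip In sections 2 and 3 we assume that $(M,g)$ is globally hyperbolic and Ricci-flat and has complete wave fronts. By \cite{BS}, a globally hyperbolic manifold has a \emph{Cauchy temporal function}, that is, a smooth function onto $\R$ with timelike gradient, increasing to the future, whose level sets are Cauchy hypersurfaces. Fix such a function $t$ and put $\Sigma=t^{-1}(0)$. Each geodesic tangent to $L$ is complete and meets $\Sigma$ exactly once, so $\exp:L|_\Sigma\to M$ is a diffeomorphism. The fronts cut out a foliation $\cF$ of $\Sigma$ by $n$-dimensional Riemannian leaves.

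Take a foliated chart $(u,y)$ of $\Sigma$ in which $u$ is constant on the plaques and $\pa_u$ is orthogonal to them. Extend $u$ and $y$ constantly along $L$, and choose the sign of $u$ so that $P=\operatorname{grad}u\in L$ is future directed. Let $v$ be the flow parameter of $P$, measured from $\Sigma$. Since $L$ is parallel, $\bar\nabla du=h\,du^2$ for a function $h$. The equation $\Ric(\pa_u,\pa_v)=0$ says that $\pa_vh=0$. Hence
\begin{equation}\label{metric}
g=2\,du\,dv+(2hv+H_0)\,du^2+g_u ,
\end{equation}
where $h$ and $H_0>0$ depend on $(u,y)$ only, and $g_u$ is the metric of the leaves. Geodesics in a front project to geodesics of a leaf, so the leaves are complete.

From now on $\nabla$, $\Delta=\dv\nabla$ and $|\cdot|$ refer to the leaves. Put $U_0=\frac12\pa_ug_u$ and $\theta_0=\tr U_0$. For a metric of the form (\ref{metric}), whatever the sign of $H_0$, the vacuum equations are \cite[\S4.1]{GP}
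\begin{gather}
\Ric(g_u)=0,\qquad \Delta h=0,\qquad \dv U_0-d\theta_0=-dh,\label{E1}\\
\tfrac12\Delta H_0+(\pa_u+h)\theta_0+|U_0|^2=0.\label{E2}
\end{gather}
The connections of $L$ and $\cS$ are pulled back from $\Sigma$. That of $L$ is $\bar\nabla P=h\,du\otimes P$, with curvature $dh\wedge du$. That of $\cS\cong T\cF$ is $\nabla$ along the leaves, and it sends $\pa_{y_i}$ to $U_0\pa_{y_i}$ in the direction $\pa_u$.

If $u$ is replaced by $f(u)$ with $f'>0$, then $h$ becomes $(h+f''/f')/f'$. We say that a quantity has \emph{weight} $k$ if it is divided by $(f')^k$. Thus $v$, $U_0$, $\theta_0$ and the leafwise differential $dh$ have weight $1$, and $H_0$ has weight $2$. The operators $\nabla$ and $\Delta$ preserve the weight, and $\pa_u+h$ maps weight $1$ to weight $2$. All formulas below are homogeneous in the weight and therefore hold globally on $\Sigma$. Division by a power of $H_0$ turns a weighted function into an ordinary one. On the universal cover of a leaf we can also continue one choice of $du$ along the leaf, and then all weighted quantities are ordinary tensor fields.

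\subsection{Graphs over a Cauchy hypersurface}

A smooth function $w$ of weight $1$ on $\Sigma$ defines a hypersurface $v=w$ in $M$. We put
\begin{gather*}
H[w]=H_0+2(\pa_u+h)w-|\nabla w|^2,\qquad D_w=\pa_u-\nabla w,\\
U[w]=U_0-\nabla^2w,\qquad \theta[w]=\tr U[w]=\theta_0-\Delta w .
\end{gather*}

\begin{Lemma}\label{lem-graph}
The graph of $w$ is spacelike if and only if $H[w]>0$. Moreover, for all $w$ and $w'$,
\begin{gather}
\dv U[w]-d\theta[w]=-dh,\label{G1}\\
\Delta H[w]+2(D_w+h)\theta[w]+2|U[w]|^2=0,\label{G2}\\
2(D_w+h)(w-w')=H[w]-H[w']-|\nabla(w-w')|^2 .\label{G3}
\end{gather}
\end{Lemma}

\proof With $v'=v-w$ the metric (\ref{metric}) becomes
\begin{equation}\label{gauge}
g=2\,du\,dv'+(2hv'+H[w])\,du^2+|dy+\nabla w\,du|^2 .
\end{equation}
This gives the first claim. In coordinates $y'$ that are constant along $D_w$, the metric (\ref{gauge}) again has the form (\ref{metric}), with $H[w]$, $U[w]$, $D_w$ in place of $H_0$, $U_0$, $\pa_u$. So (\ref{G1}) and (\ref{G2}) are instances of (\ref{E1}) and (\ref{E2}). Formula (\ref{G3}) follows from the definitions. \qed

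Global hyperbolicity allows us to push a compact part of $\Sigma$ as far as we like.

\begin{Lemma}\label{lem-obst}
For every compact $K\subset\Sigma$ and every $B>0$ there are compactly supported functions $w^-\le0\le w^+$ of weight $1$ with $H[w^\pm]>0$ on $\Sigma$ and $\pm w^\pm>B\sqrt{H_0}$ on $K$.
\end{Lemma}

\proof We construct $w^+$; for $w^-$ one reverses the time orientation. Let $A\subset M$ be the graph of $B\sqrt{H_0}$ over $K$. For $a\in A$ choose $b\in I^+(a)$. The set $O=I^-(b)$ is causally convex, hence globally hyperbolic. Take a Cauchy temporal function $t_a$ of $O$ with $t_a(a)<0$. Put $f_a=\zeta(-t_a)$, where $\zeta$ is smooth, non-decreasing, and vanishes exactly on $(-\infty,0]$.

A future directed timelike curve ending at $x\in\pa O$ lies in $O$ and is future inextendible there. It therefore contains a point $z$ with $t_a(z)>0$, and $f_a=0$ on $O\cap I^+(z)$. As $I^+(z)$ is a neighbourhood of $x$, the function $f_a$ extends by zero to a smooth function on $M$. This function is non-increasing along future directed causal curves.

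A finite sum $f$ of the $f_a$ is positive on $A$. For large $C$ the function $t-Cf$ is negative on $A$. It has timelike gradient, is at most $t$, and equals $t$ where $t$ is large. So it has exactly one zero on each geodesic tangent to $L$. Its zero set is the spacelike graph of a function $w^+\ge0$ with $w^+>B\sqrt{H_0}$ on $K$. The support of $w^+$ lies in finitely many of the compact sets $J^-(b)\cap\Sigma$. \qed

\subsection{Harmonic curvature forms}

Let $\cE\subset\cS$ be a parallel subbundle that is \emph{flat along the fronts}, meaning that its curvature vanishes on $L^\perp\times L^\perp$. The case $\cE=0$ is allowed. On the universal cover $F$ of a leaf we consider the $1$-forms
\begin{equation}\label{alpha}
\alpha=dh\qquad\mbox{and}\qquad \alpha(Z)=g(R^{\cS}(\pa_u,Z)X,Y),
\end{equation}
where $X,Y$ are parallel orthonormal sections of $\cE$ over $F$. If all these forms vanish, then $L$ and $\cE$ are flat.

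\begin{Lemma}\label{lem-alpha}
Each form $\alpha$ in {\rm(\ref{alpha})} is closed and coclosed. For every $w$ there is a $2$-tensor $Q$ on $F$ with $\alpha=\dv Q$ and $|Q|\le(n+1)|U[w]|$.
\end{Lemma}

\proof Write $U=U[w]$ and $\theta=\theta[w]$. For $\alpha=dh$ use $\Delta h=0$ and take $Q=\theta g_u-U$ in (\ref{G1}).

The second form is closed by the Bianchi identity for $\cE$. The variation formula for the Levi-Civita connection of $g_u$ gives
\[
\alpha(Z)=(\nabla_XU_0)(Y,Z)-(\nabla_YU_0)(X,Z).
\]
Since $X$ is parallel, the curvature of $F$ vanishes when one argument is $X$. Hence we may replace $U_0$ by $U$, and take $Q=X^\flat\otimes U(Y,\cdot)-Y^\flat\otimes U(X,\cdot)$. For the same reason $\dv\alpha=(d\dv U)(X,Y)$, which is zero by (\ref{G1}). \qed

\begin{Lemma}\label{lem-mean}
Let $F$ be a complete Ricci-flat $n$-manifold, and let $\alpha$ be a closed and coclosed $1$-form with $\alpha=\dv Q$ on the ball $B_{2R}$ around $o\in F$. Then
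\[
|\alpha(o)|^2\le\frac{C_n}{R^2\vol B_{2R}}\int_{B_{2R}}|Q|^2 .
\]
\end{Lemma}

\proof The Bochner formula gives $\nabla^*\nabla\alpha=0$. Let $0\le\phi\le1$ be a Lipschitz function with $\phi=1$ on $B_R$, $\phi=0$ outside $B_{2R}$ and $|\nabla\phi|\le1/R$. We use $L^2$-norms on $B_{2R}$. Testing the equation with $\phi^4\alpha$ yields $\|\phi^2\nabla\alpha\|\le4R^{-1}\|\phi\alpha\|$. Therefore
\[
\|\phi\alpha\|^2=-\int\langle Q,\nabla(\phi^2\alpha)\rangle\le6R^{-1}\|Q\|\,\|\phi\alpha\| .
\]
The function $|\alpha|^2$ is subharmonic, so $|\alpha(o)|^2$ is at most a dimensional constant times its mean over $B_R$ \cite{LS}. Volume doubling finishes the proof. \qed

\section{The heat flow along the wave fronts}

\subsection{A Li--Yau inequality}

Suppose that a family $w=w_s$ solves the leafwise heat equation $\pa_sw=-\theta[w]$ on an open set. Since $\pa_sH[w]=2(D_w+h)\pa_sw$, equation (\ref{G2}) gives
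\begin{equation}\label{heat}
(\pa_s-\Delta)H[w]=2|U[w]|^2
\end{equation}
there. Note that $h$ has dropped out. We know nothing about the growth of $\theta_0$, so we cannot solve the heat equation on whole leaves. Instead we cut it off and add a term that keeps the graph near the region between the obstacles $w^\pm$.

\begin{Proposition}\label{prop-flow}
For every compact $K\subset\Sigma$ and every $B>0$ there is a smooth family $w_s$, $s\ge0$, of functions of weight $1$ with $w_0=0$ such that
\begin{equation}\label{LiYau}
s\,(\pa_sw)^2\le2n\,H[w]\qquad\mbox{on }[0,\infty)\times\Sigma ,
\end{equation}
and such that $\pa_sw=-\theta[w]$ near every point $(s,x)$ with $x\in K$ and $|w_s(x)|\le B\sqrt{H_0}$.
\end{Proposition}

\proof \emph{Step 1: the equation.} Take $w^\pm$ from Lemma \ref{lem-obst}, with $B+1$ in place of $B$. Then $H[w^\pm]\ge cH_0$ for some $c>0$. Choose $\eta\in C_c^\infty(\Sigma,[0,1])$ with $\eta=1$ near $\supp w^+\cup\supp w^-$. Fix $\Lambda>0$ with
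\begin{equation}\label{Lambda}
\Lambda\ge16n|d\eta|^2_\Sigma\quad\mbox{and}\quad\Lambda H_0\ge2\theta_0^2\qquad\mbox{on }\supp\eta ,
\end{equation}
where $|d\eta|^2_\Sigma=(\pa_u\eta)^2/H_0+|\nabla\eta|^2$. Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,-1]$ and $\chi(\xi)-\chi(-\xi)=\xi$. Then $0\le\chi'\le1$, $\chi'=1$ on $[1,\infty)$, and
\begin{equation}\label{chi}
0\le\chi(\xi)-\xi\chi'(\xi)\le\chi'(\xi).
\end{equation}
Let $\sigma=\delta\sqrt{H_0}$, where $\delta\in(0,1]$ will be chosen small, and put
\[
\xi_\pm=\pm\frac{w-w^\pm}{\sigma},\qquad \beta=\Lambda\sigma\big(\chi(\xi_+)-\chi(\xi_-)\big).
\]
We write $\chi_\pm=\chi(\xi_\pm)$ and $\chi'_\pm=\chi'(\xi_\pm)$. The derivative of $\beta$ with respect to $w$ is $q=\Lambda(\chi'_++\chi'_-)\ge0$. Where $w^+=w^-=0$ we have $\beta=\Lambda w$ and $q=\Lambda$. Consider
\begin{equation}\label{flow}
\pa_sw=-\eta^2\theta[w]-\beta,\qquad w_0=0 .
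\end{equation}

For the function $\omega=w/\sqrt{H_0}$ this equation reads $\pa_s\omega=\mathcal A\omega+N(x,\omega)$. Here $\mathcal A=\sum_jX_j^2+X_0$ with finitely many smooth compactly supported vector fields $X_j$. The function $N$ is smooth, globally Lipschitz in $\omega$, and equal to $-\Lambda\omega$ for $x\notin\supp\eta$. The semigroup of $\mathcal A$ is the expectation over a smooth stochastic flow, so it is bounded on each space $C^k$ for bounded times \cite[Ch.~4]{Ku}. Picard iteration and Gronwall's lemma give a smooth solution of (\ref{flow}) for all $s\ge0$. It vanishes outside $\supp\eta$.

If $x\in K$ and $|w_s(x)|\le B\sqrt{H_0}$, then $\xi_\pm<-1$ and $\eta=1$ near $(s,x)$. This proves the last assertion. It remains to prove (\ref{LiYau}), and we may work on $\supp\eta$. We omit the argument $w$ of $H$, $U$ and $\theta$.

\emph{Step 2: the evolution of $H$.} Put $A_\pm=H[w^\pm]+|\nabla(w-w^\pm)|^2$. By the chain rule and (\ref{G3}),
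\[
2(D_w+h)\beta=qH-E,\qquad
E=\Lambda\sum_\pm\Big(\chi'_\pm A_\pm\mp2(\chi_\pm-\xi_\pm\chi'_\pm)\,(D_w+h)\sigma\Big).
\]
On the compact set $\supp\eta$ we have
\[
|(D_w+h)\sigma|\le C\delta\big(H_0+\sqrt{H_0}\,|\nabla w|\big)\le C'\delta A_\pm ,
\]
with constants independent of $w$ and $\delta$. By (\ref{chi}), for small $\delta$,
\begin{equation}\label{Ebound}
E\ge\frac\Lambda2\sum_\pm\chi'_\pm A_\pm\ge\frac c2\,qH_0 .
\end{equation}
Let $\cD=\pa_s-\eta^2\Delta+q$. From $\pa_sH=2(D_w+h)\pa_sw$, (\ref{flow}) and (\ref{G2}) we obtain
\[
\cD H=2\eta^2|U|^2-4\eta\theta\,D_w\eta+E .
\]
Since $\theta^2\le n|U|^2$, the middle term is at most $\eta^2|U|^2+4n(D_w\eta)^2$ in absolute value. Where $d\eta\neq0$ we have $w^\pm=0$. There the Cauchy--Schwarz inequality, (\ref{Lambda}) and (\ref{Ebound}) give
\[
4n(D_w\eta)^2\le4n|d\eta|^2_\Sigma\,(H_0+|\nabla w|^2)\le\tfrac12E .
\]
Consequently
\begin{equation}\label{DH}
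\cD H\ge\eta^2|U|^2+\tfrac12E .
\end{equation}

\emph{Step 3: the maximum principle.} Write $\dot w=\pa_sw$. Differentiating (\ref{flow}) gives $\cD\dot w=0$, and hence $\cD(\dot w^2)\le-q\dot w^2$. For
\[
Z=H-\frac1{2n}\Big(s+\frac1\Lambda\Big)\dot w^2
\]
we get from (\ref{DH})
\[
\cD Z\ge\eta^2|U|^2+\tfrac12E-\frac1{2n}\Big(1-\frac q\Lambda\Big)\dot w^2 .
\]
The right side is nonnegative where $q\ge\Lambda$. Where $q<\Lambda$ we have $\xi_\pm<1$, so $\chi_\pm\le2\chi'_\pm$ by (\ref{chi}). Hence $\beta^2\le4\sigma^2q^2\le4\delta^2\Lambda\,qH_0$. For small $\delta$, (\ref{Ebound}) then gives
\[
\frac1{2n}\dot w^2\le\frac1n\eta^4\theta^2+\frac1n\beta^2\le\eta^2|U|^2+\tfrac12E .
\]
So $\cD Z\ge0$ everywhere.

At $s=0$ we have $\xi_\pm\le0$, so $|\beta|\le\Lambda\sigma$ and $\dot w^2\le2\theta_0^2+2\Lambda^2\delta^2H_0$. By (\ref{Lambda}), $Z\ge0$ at $s=0$ if $\Lambda\delta^2\le\frac12$. Outside $\supp\eta$ we have $Z=H_0>0$. The function $Z/H_0$ satisfies a degenerate parabolic inequality whose zeroth order coefficient is bounded for bounded times. The weak maximum principle gives $Z\ge0$, and (\ref{LiYau}) follows. \qed

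Inequality (\ref{LiYau}) yields bounds that do not depend on the obstacles.

\begin{Lemma}\label{lem-harnack}
Let $w_s$ be a smooth family with $w_0=0$ which satisfies {\rm(\ref{LiYau})}. Let $\gamma(u)$, $|u|\le2T$, be an orthogonal trajectory of $\cF$, where the transverse coordinate $u$ is chosen so that $h=0$ along $\gamma$. Put $c_0=\int_{-2T}^{2T}H_0(\gamma(u))\,du$. Then
\begin{equation}\label{harnack}
\max_{|u|\le T}|w_s(\gamma(u))|\le\frac{c_0}2+\frac{4ns}T,\qquad
\int_{-T}^TH[w_s](\gamma(u))\,du\le3c_0+\frac{16ns}T .
\end{equation}
Moreover, for each compact $K\subset\Sigma$ there is a constant $C_K$, independent of the family, with $|w_s|\le C_K(1+s)\sqrt{H_0}$ on $K$.
\end{Lemma}

\proof Put $a(r,u)=w_{r^2}(\gamma(u))$. Along $\gamma$ we have $H[w]\le H_0+2\pa_ua$. So (\ref{LiYau}) gives $(\pa_ra)^2\le8n(H_0+2\pa_ua)$, and for every $m\in\R$
\[
\pa_ua+m\,\pa_ra\ge-\tfrac12H_0-4nm^2 .
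\]
Integrate this along the segments from $(0,u-T)$ to $(r,u)$ and from $(r,u)$ to $(0,u+T)$, for which $m=\pm r/T$. Since $a(0,\cdot)=0$, we obtain the first estimate. The second follows by integrating $H[w]\le H_0+2\pa_ua$.

Along any short trajectory one achieves $h=0$ by solving $f''/f'=-h$. The solution depends continuously on the trajectory, so the last claim follows by compactness. \qed

\subsection{The structure theorem}

We use the following standard consequence of the parabolic Harnack inequality of \cite{LY}; see \cite{HS}. On a complete $n$-manifold with $\Ric\ge0$, the Dirichlet heat kernel $p$ of the ball $B_{4R}$ around $o$ satisfies
\begin{equation}\label{kernel}
p_\tau(o,y)\ge\frac{c_n}{\vol B_{2R}}\qquad\mbox{for }y\in B_{2R},\quad\tfrac12R^2\le\tau\le R^2 .
\end{equation}

\begin{Theorem}\label{th-structure}
Let $(M,g)$ be a globally hyperbolic Ricci-flat manifold with a parallel null line $L$ and complete wave fronts. Then $L$ is flat, so it is locally spanned by a parallel vector field. Furthermore, every parallel subbundle of the screen bundle that is flat along the fronts is flat.
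\end{Theorem}

\proof We show that the forms (\ref{alpha}) vanish at a given point $x\in\Sigma$. Choose $\gamma$ and $T$ as in Lemma \ref{lem-harnack}, with $\gamma(0)=x$. Below, $C$ denotes constants that depend only on $n$, $c_0$ and $T$.

Let $R\ge1$, and let $K$ be the union over $|u|\le T$ of the closed leafwise balls of radius $4R$ around $\gamma(u)$. The leaves are complete, so $K$ is the image of a compact set under the leafwise exponential map and is compact. Apply Proposition \ref{prop-flow} with $B=C_K(1+R^2)$. By Lemma \ref{lem-harnack}, the resulting family solves $\pa_sw=-\theta[w]$ near $[0,R^2]\times K$. So (\ref{heat}) holds there, and $H[w]\ge0$ by (\ref{LiYau}). By (\ref{harnack}) there is $u_R\in[-T,T]$ with
\[
H[w_{R^2}](\gamma(u_R))\le CR^2 .
\]

Let $F$ be the universal cover of the leaf through $\gamma(u_R)$, and let $o\in F$ lie over this point. The ball $B_{4R}$ around $o$ projects into $K$. The maximum principle and Duhamel's formula on this ball, together with (\ref{kernel}), give
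\[
H[w_{R^2}](o)\ge2\int_0^{R^2}\!\!\int_{B_{4R}}p_{R^2-s}(o,\cdot)\,|U[w_s]|^2\,ds
\ge\frac{2c_n}{\vol B_{2R}}\int_0^{R^2/2}\!\!\int_{B_{2R}}|U[w_s]|^2\,ds .
\]
Hence for some $s$ the mean of $|U[w_s]|^2$ over $B_{2R}$ is at most $C$. Lemmas \ref{lem-alpha} and \ref{lem-mean} now show that $|\alpha(o)|\le C/R$ for each form in (\ref{alpha}).

As $R\to\infty$, a subsequence of $u_R$ converges to some $u_*\in[-T,T]$. By continuity of the curvature, all forms (\ref{alpha}) vanish at $\gamma(u_*)$. Since $T$ can be arbitrarily small, they vanish at $x$. \qed

\subsection{The holonomy group}

The next statement is essentially known. For $n=2$ the dilation argument in its proof is that of \cite{CFH,C}, and the last step is a form of Penrose's theorem \cite{P}.

\begin{Proposition}\label{prop-pp}
If $(M,g)$ is in addition geodesically complete and $\cS$ is flat, then $g$ is flat.
\end{Proposition}

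\proof Through a given point take a null geodesic $\gamma:\R\to M$ transverse to the fronts. Take parallel fields $P\in L$ and orthonormal $X_1,\dots,X_n\in L^\perp\cap\dot\gamma^\perp$ along it, with $g(P,\dot\gamma)=1$. Put $\Phi(u,v,x)=\exp_{\gamma(u)}(vP+\sum x_aX_a)$. Since $L$ and $\cS$ are flat, $R(X,Y)=0$ for $X,Y\in L^\perp$. The fields $\pa_{x_a}$ are therefore parallel along the fronts and parallel modulo $L$ in all directions, and $\pa_v$ is parallel. It follows that
\[
\Phi^*g=2\,du\,dv+W(u,x)\,du^2+|dx|^2\quad\mbox{on }\R^{n+2},
\]
where $W$ is harmonic in $x$ by (\ref{E2}).

The set $\Phi^{-1}(\Sigma)$ is a spacelike graph $v=w(u,x)$, so $W+2\pa_uw>|\nabla w|^2$. Along any curve $x(u)$ this gives $2\frac d{du}w\ge-W-|\dot x|^2$. Thus for each $T$ there is $C_T$ with
\begin{equation}\label{action}
\int_{-T}^T\big(W(u,x(u))+|\dot x|^2\big)\,du\ge-C_T\qquad\mbox{for all }x\in C_c^\infty((-T,T),\R^n).
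\end{equation}
For $\zeta\in C_c^\infty(\R)$, the harmonic function $Y\mapsto\int_{-T}^TW(u,\zeta(u)Y)\,du$ is then bounded below by $-C(1+|Y|^2)$ when $T$ is large. So it is a polynomial of degree at most two. Hence $\int\pa_x^\kappa W(u,0)\,\zeta^{|\kappa|}du=0$ for all $\zeta$ and all $|\kappa|\ge3$. Therefore $W=x^{T}A(u)x$ up to terms affine in $x$, with $\tr A=0$.

Scaling $x$ in (\ref{action}) shows that $I(x,x)=\int(|\dot x|^2+x^TAx)\,du$ is nonnegative on $C_c^\infty(\R,\R^n)$. Let $\zeta=1$ near $0$ and $\zeta_T(u)=\zeta(u/T)$. Then $\sum_aI(\zeta_Te_a,\zeta_Te_a)=n\int\dot\zeta_T^2\to0$ as $T\to\infty$. By the Cauchy--Schwarz inequality,
\[
\int z^TAe_a\,du=\lim_{T\to\infty}I(z,\zeta_Te_a)=0
\]
for every compactly supported $z$. So $A=0$ and $\Phi^*g$ is flat. \qed

We recall the local result of Galaev \cite{G2}. If a Ricci-flat Lorentzian manifold has special holonomy, its holonomy algebra is $(\R\oplus\mathfrak g)\ltimes\R^n$ or $\mathfrak g\ltimes\R^n$ with $\mathfrak g\subset\mathfrak{so}(n)$, where the summand $\R$ acts nontrivially on $L$. In the second case $\R^n=\R^{n_0}\oplus\dots\oplus\R^{n_r}$ and $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_r$, where $\mathfrak g_i$ acts only on $\R^{n_i}$, irreducibly, and is one of $\mathfrak{so}(n_i)$, $\mathfrak{su}(n_i/2)$, $\mathfrak{sp}(n_i/4)$, $\mathfrak g_2$, $\mathfrak{spin}(7)$.

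\begin{Theorem}\label{th-hol}
Let $(M,g)$ be a globally hyperbolic Ricci-flat manifold with special holonomy and complete wave fronts. Then its restricted holonomy group is $G\ltimes\R^n$ with $G$ admissible. If $(M,g)$ is geodesically complete, then $G$ is nontrivial.
\end{Theorem}

\proof The hypotheses pass to the universal cover, so we may assume that $M$ is simply connected. We have $n\ge2$, as Ricci-flat manifolds of dimension at most three are flat. By Theorem \ref{th-structure} the bundle $L$ is flat, so the holonomy algebra is $\mathfrak g\ltimes\R^n$.

It remains to exclude factors with $n_i\le3$. Such a factor defines a parallel subbundle $\cE\subset\cS$, and hence a local Riemannian factor of dimension $n_i$ of every leaf. This factor is Ricci-flat and therefore flat. So $\cE$ is flat along the fronts, and it is flat by Theorem \ref{th-structure}. This contradicts $\mathfrak g_i\neq0$. The last claim follows from Proposition \ref{prop-pp}. \qed

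In particular, if $M$ is simply connected and $G$ has no factor $SO(k)$, then $M$ carries a parallel spinor, since the remaining groups fix a spinor \cite{L}.

\section{Examples}\label{sec-ex}

Let $(F,g_F)$ be a product of complete simply connected Ricci-flat manifolds $(F_i,g_i)$, each of which is a line or is irreducible and non-flat. Let $G$ be its holonomy group, $m_i=\dim F_i$ and $n=\sum m_i$. For an open interval $J$ we consider on $J\times\R\times F$ the metric
\begin{equation}\label{ansatz}
g=2\,du\,dv+\Big(\sum_iH_i(u,y_i)\Big)du^2+\sum_i\lambda_i(u)^2g_i,\qquad\lambda_i>0 .
\end{equation}
It has the form (\ref{metric}) with $h=0$. In this section a dot on $\lambda_i$ denotes $d/du$, and $\nabla_i$, $\Delta_i$ refer to $g_i$.

\begin{Lemma}\label{lem-ansatz}
The metric {\rm(\ref{ansatz})} has complete wave fronts and the following properties.
\begin{enumerate}
\item It is Ricci-flat if $\sum_i\big(\frac12\lambda_i^{-2}\Delta_iH_i+m_i\ddot\lambda_i/\lambda_i\big)=0$.
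\item If none of the tensors $T_i=\frac12\nabla_i^2H_i+\lambda_i\ddot\lambda_i\,g_i$ vanishes identically, its holonomy group is $G\ltimes\R^n$.
\item Suppose that $H[w]\ge1$ for a function $w$ on $J\times F$, and that the metric $k=H[w]\,du^2+|dy+\nabla w\,du|^2$ is complete. Then $g$ is globally hyperbolic, and the level sets of $v-w$ are complete Cauchy hypersurfaces.
\end{enumerate}
\end{Lemma}

\proof Along a geodesic with affine parameter $\tau$, the derivative $u'=\epsilon$ is constant and
\begin{equation}\label{geod}
\frac{\nabla_i}{d\tau}(\lambda_i^2y_i')=\frac{\epsilon^2}2\nabla_iH_i .
\end{equation}
The coordinate $v$ is then found by integration. For $\epsilon=0$ all solutions are complete. Claim 1 follows from (\ref{E1}) and (\ref{E2}).

The field $\pa_v$ is parallel. The maps $X\mapsto X/\lambda_i$ on $TF_i$ identify the screen connection with the pull-back of the connection of $F$. So the holonomy algebra lies in $\mathfrak g\ltimes\R^n$ and projects onto $\mathfrak g$. For $X\in TF_i$ the endomorphism $R(\pa_u,X)$ acts trivially on $\cS$. It is a nonzero multiple of $\pa_v\wedge T_iX$. By the Ambrose--Singer theorem, the intersection of the holonomy algebra with $\R^n$ contains a nonzero vector in each summand $\R^{m_i}$. It is also $\mathfrak g$-invariant, so it is all of $\R^n$. This proves claim 2.

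With $t=v-w$ we have $g=2\,du\,dt+k$ by (\ref{gauge}). A causal curve $(t,z)$, $z\in J\times F$, satisfies $|z'|_k^2\le2|u'||t'|\le2|z'|_k|t'|$. So $t'\ne0$ and $|z'|_k\le2|t'|$. As $k$ is complete, $t$ takes every value exactly once on an inextendible causal curve. This proves claim 3. \qed

\begin{Lemma}\label{lem-phi}
Each of the groups $SO(k)$, $k\ge4$, $SU(k)$, $Sp(k)$, $k\ge2$, $G_2$, $Spin(7)$ is the holonomy group of a complete simply connected Ricci-flat manifold $(F^m,g_F)$ which carries a function $\varphi$ such that, for some $\mu\in\{0,1\}$,
\[
\Delta\varphi=\mu m,\qquad \nabla^2\varphi\not\equiv\mu g_F,\qquad|\nabla\varphi|^2-2\mu\varphi\mbox{ is bounded},
\]
and $|\nabla\varphi|$ grows at most linearly with the distance.
\end{Lemma}

\proof For $SO(k)$ take the Riemannian Schwarzschild metric
\[
f\,d\tau^2+f^{-1}dr^2+r^2g_{S^{k-2}},\qquad f=1-r^{3-k},\quad r\ge1,
\]
on $\R^2\times S^{k-2}$. Its curvature operator is diagonal with nonzero eigenvalues, so its holonomy group is $SO(k)$. Let $Y$ be a first spherical harmonic. The function $\varphi=\psi(r)Y$ is harmonic if $(r^{k-2}f\psi')'=(k-2)r^{k-4}\psi$. This equation has a nonzero solution that is analytic at $r=1$, which makes $\varphi$ smooth. Infinity is a regular singular point with exponents $1$ and $2-k$, so $\psi=O(r)$ and $\psi'=O(1)$. Thus $\nabla\varphi$ is bounded, and we take $\mu=0$. It is not parallel, because $F$ is irreducible.

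For the other groups take Calabi's metrics on the canonical bundle of $\mathbb{CP}^{k-1}$ and on $T^*\mathbb{CP}^k$ \cite{Ca}, and the metrics of Bryant and Salamon \cite{BrS}. Their explicit formulas show that they differ from a cone metric by $O(r^{-2})$, with the corresponding decay of all derivatives. All estimates below are meant in this sense. On such a Ricci-flat manifold, $\Delta a=e$ has a solution $a=O(r^{\ell})$ whenever $e=O(r^{\ell-2})$ and $\ell\in(2-m,1)\setminus\{0\}$ \cite[\S2.2]{CH}.

Since $\Delta(r^2/2)=m+O(r^{-3/2})$, we find $\varphi=r^2/2+O(r^{1/2})$ with $\Delta\varphi=m$. Then $b=|\nabla\varphi|^2-2\varphi$ is $O(r^{1/2})$, and the Bochner formula gives
\[
\Delta b=2|\nabla^2\varphi-g_F|^2=O(r^{-3}).
\]
As $m\ge4$, the function $b$ is the sum of a function of order $O(r^{-1})$ and a harmonic function of sublinear growth. The latter is constant by \cite{CY}. So $b$ is bounded, and we take $\mu=1$. Finally, a complete manifold with $\nabla^2\varphi=g_F$ is flat. \qed

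\noindent{\bf Example 1. Complete waves.}
Let $G$ be admissible with $n_0=0$, and take $F_i$, $\varphi_i$, $\mu_i$ from Lemma \ref{lem-phi}. Put $J=\R$, $\lambda(u)=2+\sin u$ and
\[
\lambda_i=\lambda^{\mu_i},\qquad H_i=-2\lambda_i\ddot\lambda\,\varphi_i .
\]
Then $\dot\lambda_i=\mu_i\dot\lambda$, so $g$ is Ricci-flat. Since $T_i=\lambda_i\ddot\lambda\,(\mu_ig_i-\nabla_i^2\varphi_i)$, the holonomy group is $G\ltimes\R^n$. The right side of (\ref{geod}) grows at most linearly in $y_i$, and $1\le\lambda_i\le3$. By Gronwall's lemma $g$ is geodesically complete.

For $w=Cu+\sum_i\lambda_i\dot\lambda\,\varphi_i$ one computes
\[
H[w]=2C+\dot\lambda^2\sum_i\big(2\mu_i\varphi_i-|\nabla_i\varphi_i|^2\big),
\]
which is at least $1$ for large $C$. Let $\rho$ be the $g_F$-distance from a fixed point. Then $|\nabla w|\le C'(1+\rho)$, so every curve $z=(u,y)$ satisfies $|u'|\le|z'|_k$ and $|y'|\le C''(1+\rho)|z'|_k$. Curves of finite $k$-length therefore stay in a compact set, and $k$ is complete. By Lemma \ref{lem-ansatz}, $g$ is globally hyperbolic with complete Cauchy hypersurfaces.

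\medskip\noindent{\bf Example 2. Expanding waves.}
Let $G$ be admissible with $n_0>0$. Take for $F$ the product of $n_0$ lines and of the manifolds from Lemma \ref{lem-phi}. Since $n\ge2$, there are at least two factors. Put $J=(0,\infty)$, $H_i=0$ and $\lambda_i=u^{p_i}$, where $p_i=\frac12$ for $i\ge2$ and $p_1>1$ solves
\[
m_1p_1(p_1-1)=\tfrac14\sum_{i\ge2}m_i .
\]
By Lemma \ref{lem-ansatz}, $g$ is Ricci-flat with holonomy group $G\ltimes\R^n$. For $w=u-1/u$ the metric $k=2(1+u^{-2})du^2+\sum u^{2p_i}g_i$ is complete, so $g$ is globally hyperbolic with complete Cauchy hypersurfaces. If $u$ increases to the future, then all causal geodesics are future complete by (\ref{geod}).

\medskip Together with Theorem \ref{th-hol}, these examples give the classification.

\begin{Corollary}\label{cor-class}
\begin{enumerate}
\item A connected subgroup of $SO(1,n+1)$ is the restricted holonomy group of a globally hyperbolic Ricci-flat manifold with special holonomy and complete wave fronts if and only if it is conjugate to $G\ltimes\R^n$ with $G$ admissible. The manifold can be chosen simply connected and future causally geodesically complete, with complete Cauchy hypersurfaces.
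\item If $G$ has no fixed vector, the manifold can in addition be chosen geodesically complete. If $G$ is trivial, it cannot.
\end{enumerate}
\end{Corollary}

For example, in dimension six the special holonomy groups of geodesically complete, globally hyperbolic vacuum spacetimes are exactly $SU(2)\ltimes\R^4$ and $SO(4)\ltimes\R^4$.

\end{document}
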